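\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dx}{\nabla_x}
\newcommand{\Dv}{\nabla_v}
\newcommand{\dt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\dab}{\partial^\alpha_\beta}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of the optimal decay rates for the bipolar Vlasov-Poisson-Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
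\maketitle

\begin{abstract}\noindent
Li, Yang and Zhong proved that small perturbations of a Maxwellian in the bipolar Vlasov-Poisson-Boltzmann (bVPB) system decay at the exact rate $(1+t)^{-3/4}$, while the electric field decays exponentially. We give a short proof of their theorem, including the spectral gap, global existence and the lower bounds, with no resolvent estimate and no eigenvalue expansion. It rests on one explicit Lyapunov functional, one high-order energy inequality, and a comparison with the equations of acoustics. The same argument covers the modified (mVPB) system. It also identifies the one degenerate case in which the lower bound for the momentum fails.

\medskip\noindent
{\bf Key words}. Vlasov-Poisson-Boltzmann system, hypocoercivity, acoustic approximation, optimal decay.

\smallskip\noindent
{\bf Mathematics Subject Classification}. 35Q20, 76P05, 82C40.
\end{abstract}

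\tableofcontents

\section{Introduction}
A dilute gas of ions and electrons, interacting through hard-sphere collisions and their own electrostatic field, is governed by the bVPB system
\begin{equation}\label{bvpb}
\dt F_\pm+v\cdot\Dx F_\pm\pm\Dx\Phi\cdot\Dv F_\pm=\mathcal Q(F_\pm,F_++F_-),\qquad
\Delta_x\Phi=\int_{\R^3}(F_+-F_-)\,dv .
\end{equation}
Here $x,v\in\R^3$ and
\[
\mathcal Q(F,H)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F(v')H(v_*')-F(v)H(v_*)\big)\,d\omega\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. If the electron density is replaced by $e^{-\Phi}$, the ions obey the mVPB system
\begin{equation}\label{mvpb}
\dt F+v\cdot\Dx F+\Dx\Phi\cdot\Dv F=\mathcal Q(F,F),\qquad \Delta_x\Phi=\int_{\R^3}F\,dv-e^{-\Phi}.
\end{equation}
We study both systems near $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

Classical solutions near $M$ go back to Guo \cite{Guo1,Guo2} on the torus and to Yang, Yu and Zhao \cite{YYZ} in $\R^3$. Duan and Strain \cite{DS} found the rate $t^{-1/4}$ for one species, and Yang and Yu \cite{YY} found $t^{-3/4}$ for two. Wang \cite{Wang} showed by a pure energy method that the difference of the two species and the field decay exponentially; for the sum he obtained every rate short of $t^{-3/4}$. These are upper bounds. Li, Yang and Zhong \cite{LYZ} obtained matching upper and lower bounds for \eqref{bvpb} and \eqref{mvpb}. Their proof combines resolvent estimates, the spectral results of \cite{EP,Zhong}, and a macro-micro energy method. Recently Tan, Xu and Zhao \cite{TXZ} computed the leading asymptotic profile for neutral data with a spatial moment, taking the theorem of \cite{LYZ} and the eigenvalue expansions as input.

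Our purpose is to derive the theorem of \cite{LYZ} directly from the textbook properties of the collision operator. There are four simplifications.
\begin{enumerate}
\item After a rank-one change of unknown, the Poisson term raises the frequency seen by the charge density from $|\xi|$ to $\sqrt{1+|\xi|^2}$. One computation then treats all three linear operators and gives the spectral gap.
\item We subtract from the solution its \emph{low-frequency} fluid part only. The rest is damped in the full norm, so crude quadratic bounds on the nonlinearity suffice. No nonlinear moment system or separate macroscopic energy estimate is needed.
\item The exponential decay of the field is the uniqueness estimate, applied to the solution and its charge conjugate.
\item For lower bounds it is enough to look at $|\xi|\approx\varepsilon t^{-1/2}$. There viscosity has not yet acted, and the solution follows the linearized Euler equations up to a relative error $O(\varepsilon^2)$. This replaces the eigenvalue expansions.
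\end{enumerate}

Several ingredients are borrowed. The functional in Lemma~\ref{lyap} is a compensating function in the sense of Kawashima \cite{Kaw}; for related constructions see \cite{DS,YY,DMS,BDMMS,ADLT}. The norm $\|\cdot\|_\xi$ is that of \cite{LYZ}. The induction on velocity derivatives and the local iteration follow Guo \cite{Guo1,Guo2}. Using Duhamel's formula at low frequency and energy estimates at high frequency is familiar for compressible fluids, see for instance \cite{DX}. The scale $|\xi|\sim t^{-1/2}$ is that of Schonbek's Fourier splitting \cite{Sch}. The acoustic approximation and its corrector are the first terms of the Chapman-Enskog expansion, compare \cite{EP}. That the $t^{-3/4}$ tail is determined by the total mass, momentum and energy, field energy included, is shown in \cite{TXZ}.

Section~\ref{s2} states the results. Section~\ref{s3} treats the linear equations, and Sections~\ref{s4} and~\ref{s5} the two nonlinear systems.

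\medskip\noindent{\bf Notations:}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3_v)$. The subscript $L^2$ means integration in all variables except $t$. We set $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f\,dx$, $w=(1+|v|^2)^{1/2}$, $\dab=\partial_x^\alpha\partial_v^\beta$, $L^{2,1}=L^2_v(L^1_x)$, and
\[
\|f\|_{H^N_w}=\sum_{|\alpha|+|\beta|\le N}\|w\dab f\|_{L^2},\qquad
\|f\|_{Z_k}=\|f\|_{L^{2,1}}+\|f\|_{L^2_v(H^k_x)} .
\]
For $f\in L^{2,1}$ the map $\xi\mapsto\hat f(\xi)\in L^2_v$ is continuous, and $\|\hat f(\xi)\|\le\|f\|_{L^{2,1}}\le\|f\|_{L^1_x(L^2_v)}$. The integer $N\ge4$ is fixed, and $c,C$ are positive constants independent of $t$, $\xi$ and the data. Theorem numbers of \cite{LYZ} refer to the arXiv version.

\section{Main results}\label{s2}
\subsection{bVPB system}
Let $\Gamma(f,h)=M^{-1/2}\mathcal Q(\sqrt Mf,\sqrt Mh)$, $L_1h=\Gamma(h,\sqrt M)$ and $Lh=L_1h+\Gamma(\sqrt M,h)$. The functions
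\[
\chi_0=\sqrt M,\qquad\chi_j=v_j\sqrt M\quad(j=1,2,3),\qquad\chi_4=(|v|^2-3)\sqrt{M/6}
\]
are orthonormal. Let $P_0$ be the orthogonal projection onto their span $N_0$, let $P_1=I-P_0$, and let $\Pd h=(h,\chi_0)\chi_0$. We identify $n\chi_0+m\cdot v\chi_0+q\chi_4\in N_0$ with $(n,m,q)$. Conservation of mass gives $\Pd\Gamma=0$. We take two classical facts as known \cite{CIP,Guo2}.

\begin{itemize}
\item[(C1)] The operators $L=K-\nu$ and $L_1=K_1-\nu$ are self-adjoint on $D=\{h:wh\in L^2_v\}$ and commute with rotations. We have $cw\le\nu\le Cw$, and the derivatives of $\nu$ are bounded. Both $K$ and $K_1$ have the form $h\mapsto\int k(v,u)h(v+u)\,du$, with $k$ a linear combination of
\[
|u|^{-1}e^{-|u|^2/8}e^{-(|u|+2v\cdot u/|u|)^2/8}\qquad\text{and}\qquad|u|\,e^{-|u|^2/8}e^{-|u+2v|^2/8}.
\]
\item[(C2)] For $(\cL,P)=(L,P_0)$ or $(L_1,\Pd)$, we have $\cL P=0$ and $(\cL h,h)\le-\mu\|w^{1/2}(I-P)h\|^2$ on $D$, with $\mu>0$.
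\end{itemize}

Write $F_\pm=\frac12M+\sqrt Mf_\pm$ and $f=(f_1,f_2)=(f_++f_-,f_+-f_-)$. The field is $\Dx\Phi_f=\Dx\Delta_x^{-1}(f_2,\chi_0)$, and \eqref{bvpb} becomes
\begin{equation}\label{sys}
\dt f=\cA f+G(f),\qquad G(f)=V(f,f)+\bG(f,f),\qquad f(0)=f_0=(f_{1,0},f_{2,0}),
\end{equation}
where $\cA f=(Ef_1,Bf_2)$ and, with $\tilde h=(h_2,h_1)$,
\begin{gather*}
Ef_1=Lf_1-v\cdot\Dx f_1,\qquad Bf_2=L_1f_2-v\cdot\Dx f_2+v\chi_0\cdot\Dx\Phi_f,\\
V(f,h)=\Dx\Phi_f\cdot\big(\tfrac v2-\Dv\big)\tilde h,\qquad
\bG(f,h)=\big(\Gamma(f_1,h_1),\Gamma(f_2,h_1)\big).
\end{gather*}
The linearization of \eqref{mvpb} is $B_mh=Eh-v\chi_0\cdot\Dx(I-\Delta_x)^{-1}(h,\chi_0)$. For $\xi\neq0$ the symbols $\hat E$, $\hat B$, $\hat B_m$ all have the form
\begin{equation}\label{symbol}
A(\xi)=\cL-\ii(v\cdot\xi)(I+\kappa\Pd),
\end{equation}
with $(\cL,\kappa)=(L,0)$, $(L_1,|\xi|^{-2})$ and $(L,(1+|\xi|^2)^{-1})$ respectively. In each case let $\|h\|_\xi^2=\|h\|^2+\kappa\|\Pd h\|^2$.

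\begin{thm}\label{Tlin}
For all $\xi\ne0$ and $t\ge0$,
\begin{equation}\label{semi}
\|e^{t\hat B(\xi)}h\|_\xi\le Ce^{-ct}\|h\|_\xi,\qquad
\|e^{t\hat E(\xi)}\|+\|e^{t\hat B_m(\xi)}\|\le Ce^{-ct|\xi|^2/(1+|\xi|^2)} .
\end{equation}
In particular the spectrum of $\hat B(\xi)$ lies in $\{\re\lambda\le-c\}$. If $\Dx\Phi$ is the field of $e^{tB}h$, then
\[
\|\partial_x^\alpha e^{tB}h\|_{L^2}+\|\partial_x^\alpha\Dx\Phi\|_{L^2}\le Ce^{-ct}\big(\|\partial_x^\alpha h\|_{L^2}+\|h\|_{L^{2,1}}\big).
\]
Moreover, for each $k\ge0$,
\begin{equation}\label{heat}
\|\Dx^ke^{tE}h\|_{L^2}+\|\Dx^ke^{tB_m}h\|_{L^2}\le C_k(1+t)^{-\frac34-\frac k2}\|h\|_{Z_k}.
\end{equation}
\end{thm}

Let $X$ be the space of pairs $f$ with finite norm $\|f\|_{H^N_w}+\|\Dx\Phi_f\|_{L^2}$, and define $Y$ in the same way with $w^{3/2}$ in place of $w$. The next two theorems are the main result.

\begin{thm}\label{Tup}
Let $\|f_0\|_{H^N_w}+\|f_0\|_{L^{2,1}}\le\delta_0$ with $\delta_0$ small. Then \eqref{sys} has a unique solution $f\in C([0,\infty);X)\cap L^2_{\rm loc}([0,\infty);Y)$. For $k=0,1$ it satisfies
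\begin{align}
\|\Dx^kf_1\|_{L^2}&\le C\delta_0(1+t)^{-\frac34-\frac k2},\label{u1}\\
\|\Dx^kP_1f_1\|_{L^2}&\le C\delta_0(1+t)^{-\frac54-\frac k2},\label{u2}\\
\|\Dx^kf_2\|_{L^2}+\|\Dx^k\Dx\Phi_f\|_{L^2}&\le C\delta_0e^{-ct},\label{u3}\\
\|P_1f_1\|_{H^N_w}+\|f_2\|_{H^N_w}+\|\Dx P_0f_1\|_{L^2_v(H^{N-1}_x)}&\le C\delta_0(1+t)^{-\frac54}.\label{u4}
\end{align}
Consequently \eqref{u1}, \eqref{u2} and \eqref{u4} also hold with $f_\pm=\frac12(f_1\pm f_2)$ in place of $f_1$.
\end{thm}

The lower bounds are expressed through
\begin{equation}\label{adef}
a=(n_*,m_*,q_*)=P_0\hat f_{1,0}(0)+\tfrac1{\sqrt6}\|\Dx\Phi_{f_0}\|_{L^2}^2\,\chi_4,\qquad p_*=n_*+\sqrt{2/3}\,q_* .
\end{equation}
Here $n_*$, $m_*$ and $\frac32p_*$ are the total excess mass, momentum and energy.

\begin{thm}\label{Tlow}
For $k=0,1$ and $j=0,4$, the solution of Theorem~\ref{Tup} satisfies
\begin{align}
\liminf_{t\to\infty}t^{\frac34+\frac k2}\|\Dx^k(f_1,\chi_j)\|_{L^2}&\ge c\|a\|,\label{l1}\\
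\liminf_{t\to\infty}t^{\frac54+\frac k2}\|\Dx^kP_1f_1\|_{L^2}&\ge c\|a\|.\label{l2}
\end{align}
If $|m_*|+|p_*|\ge\vartheta\|a\|$ with $\vartheta>0$, then \eqref{l1} holds for $j=1,2,3$ too, with $c=c(\vartheta)$. If $m_*=0$ and $p_*=0$, then $\|\Dx^k(f_1,\chi_j)\|_{L^2}=o(t^{-\frac34-\frac k2})$ for $j=1,2,3$.

The same statements hold for $f_\pm$. In particular, if $a\neq0$, then $\|\Dx^kf_\pm\|_{L^2}$ has exact order $t^{-\frac34-\frac k2}$ and $\|f_1\|_{H^N_w}$ has exact order $t^{-\frac34}$.
\end{thm}

\begin{rem}\label{compare}
Theorem~\ref{Tup} is \cite[Theorem 2.3]{LYZ}. Write $P_0f_{1,0}=(n_0,m_0,q_0)$. The lower bounds of \cite[Theorem 2.4]{LYZ} assume that, on a ball around $\xi=0$,
\begin{equation}\label{hyp}
\inf|\hat n_0|\ge d_0>0,\qquad\hat m_0=0,\qquad\inf|\hat q_0|\ge d_1\sup|\hat n_0| .
\end{equation}
Then $\|a\|\ge d_0$, so Theorem~\ref{Tlow} gives at once all those bounds except the one for the momentum. It gives that one whenever $p_*\neq0$. In particular, if $d_1>\sqrt{3/2}$ and $\delta_0^2\ll d_0$, then $|p_*|\ge\vartheta(d_1)\|a\|$. This is the regime of the argument in \cite{LYZ}, which takes $d_1$ large (see the proof of Theorem 2.6 there) and treats $d_0$ as comparable to $\delta_0$.

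Some such restriction has to be read into the statement. Indeed, the data $f_{2,0}=0$, $f_{1,0}=\varepsilon e^{-|x|^2}(|v|^2-5)\sqrt M$ satisfy \eqref{hyp} with $d_1=1$, but have $m_*=0$ and $p_*=0$. Thus we obtain each lower bound of \cite[Theorem 2.4]{LYZ} in every case in which it is true.
\end{rem}

\subsection{mVPB system}
With $F=M+\sqrt Mf$, system \eqref{mvpb} reads
\begin{gather}
\dt f=B_mf+\Dx\Phi\cdot(\tfrac v2-\Dv)f+\Gamma(f,f)+v\chi_0\cdot\Dx\Psi,\qquad f(0)=f_0,\label{msys}\\
\Phi=-(I-\Delta_x)^{-1}(f,\chi_0)+\Psi,\qquad\Psi=(I-\Delta_x)^{-1}(e^{-\Phi}+\Phi-1).\label{mphi}
\end{gather}

\begin{thm}\label{Tm}
Let $\|f_0\|_{H^N_w}+\|f_0\|_{L^{2,1}}\le\delta_0$ with $\delta_0$ small. Then \eqref{msys}--\eqref{mphi} has a unique global solution $f\in C_t(H^N_w)\cap L^2_{t,\rm loc}(H^N_{w^{3/2}})$. It satisfies \eqref{u1}, \eqref{u2} and \eqref{u4} with $(f_1,f_2)$ replaced by $(f,0)$.

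There is $a=(n_*,m_*,q_*)\in N_0$, with $n_*=(\hat f_0(0),\chi_0)$ and $\|a-P_0\hat f_0(0)\|\le C\delta_0^2$, such that the conclusions of Theorem~\ref{Tlow} hold for $f$ with $p_*=2n_*+\sqrt{2/3}\,q_*$. Moreover, for $k=0,1$,
\begin{equation}\label{mpot}
\|\Dx^k\Phi\|_{H^1}\le C\delta_0(1+t)^{-\frac34-\frac k2},\qquad
\liminf_{t\to\infty}t^{\frac34+\frac k2}\|\Dx^k\Phi\|_{L^2}\ge c\|a\| .
\end{equation}
\end{thm}

\begin{rem}
This gives \cite[Theorems 2.7 and 2.8]{LYZ} as in Remark~\ref{compare}, with $\sqrt6$ in place of $\sqrt{3/2}$. Theorem 2.8 there prints $\Dx^k\Dx\Phi$ for $\Dx^k\Phi$; this is a misprint, as its proof and Theorem 2.7 show. The expansions of the five small eigenvalues in \cite[Theorems 2.1 and 2.5]{LYZ}, which for $\hat E$ are quoted from \cite{EP}, are the tool that we avoid. We neither use nor reprove them.
\end{rem}

\section{Analysis of the semigroups for linear systems}\label{s3}
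Write $\xi=s\omega$ with $s=|\xi|$, and let $T$ be multiplication by $v\cdot\omega$. Then $\Pd T\Pd=0$ and $P_1T\Pd=0$. For $b=(n,m,q)\in N_0$, Gaussian moments give
\begin{equation}\label{mom}
\begin{gathered}
P_0Tb=\big(m\cdot\omega,\ (n+\sqrt{2/3}\,q)\,\omega,\ \sqrt{2/3}\,m\cdot\omega\big),\\
\|P_1Tb\|^2=|m|^2+\tfrac13|m\cdot\omega|^2+\tfrac53|q|^2 .
\end{gathered}
\end{equation}
Each $A(\xi)$, with domain $D$, is a bounded perturbation of multiplication by $-\nu-\ii v\cdot\xi$. It therefore generates a strongly continuous semigroup.

\subsection{Spectral gap and decay of the semigroups}
In each case of \eqref{symbol}, let $P$ be the projection in (C2), and set
\[
P^\perp=I-P,\qquad J=I+(\sqrt{1+\kappa}-1)\Pd,\qquad\sigma=s\sqrt{1+\kappa},\qquad\rho=\frac{\sigma^2}{1+\sigma^2}.
\]
Thus $\|Jh\|=\|h\|_\xi$. Define
\[
R=P^\perp TP+\tfrac12T\Pd,\qquad S=\frac{\ii\varepsilon_0\sigma}{1+\sigma^2}(R-R^*),\qquad
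[h,h']_\xi=\big((I+S)Jh,Jh'\big).
\]
The operators $R$ and $R^*$ are bounded uniformly in $\omega$. Their ranges consist of polynomials of degree at most three times $\sqrt M$.

\begin{lem}\label{lyap}
For a small $\varepsilon_0>0$ independent of $\xi$, we have $\frac12\|h\|_\xi^2\le[h,h]_\xi\le2\|h\|_\xi^2$ and
\[
\re[A(\xi)h,h]_\xi\le-c\big(\|w^{1/2}P^\perp h\|^2+\rho\|Ph\|_\xi^2\big),\qquad h\in D.
\]
\end{lem}

\begin{proof}
The first claim follows from $\|S\|\le C\varepsilon_0$. Since $J$ commutes with $\cL$ and $\Pd T\Pd=0$,
\[
JAJ^{-1}=\cL-\ii sJTJ=\cL-\ii\sigma T_\theta,\qquad T_\theta=\theta T+(1-\theta)(T\Pd+\Pd T),
\]
where $\theta=s/\sigma\in(0,1]$. The operator $T_\theta$ is symmetric and $R\cL=0$. So, with $u=Jh$,
\begin{equation}\label{ident}
\re[Ah,h]_\xi=(\cL u,u)+\frac{\varepsilon_0\sigma}{1+\sigma^2}\re(u,\ii\cL Ru)-\varepsilon_0\rho\,\mathcal C(u),
\end{equation}
where $\mathcal C(u)=\re((T_\theta R-RT_\theta)u,u)$ is a quadratic form bounded uniformly in $\theta$ and $\omega$.

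We claim that $\mathcal C(b)\ge\frac15\|b\|^2$ when $b=Pb$. For $\hat B$ we have $R=\frac32T\Pd$ and $\mathcal C(b)=\frac32\|b\|^2$. In the other two cases, for $b=(n,m,q)$,
\[
\mathcal C(b)=\theta\|P_1Tb\|^2+\tfrac12\big(|n|^2+\theta\sqrt{2/3}\,\re(n\bar q)-|m\cdot\omega|^2\big).
\]
Here $\theta\ge2^{-1/2}$, so \eqref{mom} gives $\mathcal C(b)\ge\frac14|n|^2+\frac15|m|^2+|q|^2$. This proves the claim.

It follows that $\mathcal C(u)\ge\frac16\|Pu\|^2-C\|P^\perp u\|^2$. Since $\cL R=P^\perp\cL RP$, the middle term of \eqref{ident} is at most $C\varepsilon_0\sqrt\rho\,\|Pu\|\|P^\perp u\|$. Young's inequality and (C2) finish the proof for small $\varepsilon_0$, because $P^\perp u=P^\perp h$ and $\|Pu\|=\|Ph\|_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlin}]
Lemma~\ref{lyap} gives $\|e^{tA}h\|_\xi\le2e^{-c\rho t}\|h\|_\xi$. For $\hat B$ we have $\sigma^2=1+s^2$, so $\rho\ge\frac12$. In the other cases $\rho\ge s^2/(1+s^2)$ and $\kappa\le1$. This proves \eqref{semi}, and the Laplace transform of $e^{t\hat B}$ is the resolvent on $\re\lambda>-c$. The remaining estimates follow from Plancherel's identity. On $s\le1$ one uses $\|\hat h(\xi)\|\le\|h\|_{L^{2,1}}$ together with
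\[
\int_{s\le1}s^{-2}d\xi<\infty,\qquad\int_{s\le1}s^{2k}e^{-cs^2t}d\xi\le C_k(1+t)^{-\frac32-k},
\]
and on $s\ge1$ the decay is exponential.
\end{proof}

\subsection{Optimal time-decay rates for the linear equations}
In this subsection $A$ is $\hat E$ or $\hat B_m$, and $\kappa_0\in\{0,1\}$ is the value of $\kappa$ at $\xi=0$. Let $\phi(t,\xi)\in L^2_v$ be a mild solution of $\dt\phi=A(\xi)\phi+\psi$. Its parts $b=P_0\phi$ and $r=P_1\phi$ satisfy
\begin{align}
\dt b&=-\ii sP_0T(I+\kappa\Pd)b-\ii sP_0Tr+P_0\psi,\label{beq}\\
\dt r&=L_\xi r-\ii sP_1Tb+P_1\psi,\qquad L_\xi=L-\ii sP_1TP_1 .\label{req}
\end{align}
Like $A$, the operator $L_\xi$ generates a semigroup, and $\|e^{tL_\xi}\|\le e^{-\mu t}$ on $N_0^\perp$ by (C2). Hence
\begin{equation}\label{micro}
\|r(t)\|\le e^{-\mu t}\|r(0)\|+C\int_0^te^{-\mu(t-\tau)}\big(s\|b\|+\|\psi\|\big)\,d\tau .
\end{equation}

Let $U_\omega(\tau)=\exp(-\ii\tau P_0T(I+\kappa_0\Pd))$ on $N_0$. By \eqref{mom} this is the flow of the acoustic system
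\begin{equation}\label{euler}
n'=-\ii\,m\cdot\omega,\qquad m'=-\ii p\,\omega,\qquad q'=-\ii\sqrt{2/3}\,m\cdot\omega,
\end{equation}
where $p=(1+\kappa_0)n+\sqrt{2/3}\,q$. Since $p'=-\ii(\frac53+\kappa_0)\,m\cdot\omega$, the pair $(p,m\cdot\omega)$ is a harmonic oscillator. So $U_\omega$ is uniformly bounded and has period $2\pi(\frac53+\kappa_0)^{-1/2}$.

For the rest of this subsection we assume:
\begin{itemize}
\item[(H)] $\|\phi(0,\xi)\|+(1+t)^{3/2}\|\psi(t,\xi)\|\le C_0$ for $s\le1$ and $t\ge0$, and both $\phi(0,\cdot)$ and $\psi(t,\cdot)$ are continuous at $\xi=0$.
\end{itemize}
We put
\begin{equation}\label{agen}
a=(n_*,m_*,q_*)=P_0\phi(0,0)+\int_0^\infty P_0\psi(t,0)\,dt,\qquad p_*=(1+\kappa_0)n_*+\sqrt{2/3}\,q_* .
\end{equation}

\begin{lem}[Acoustic approximation]\label{acoustic}
For every $\Lambda>0$,
\begin{equation}\label{ac1}
\limsup_{t\to\infty}\ \sup_{0<s\le\Lambda/\sqrt t}\|b(t,\xi)-U_\omega(st)a\|\le C\Lambda^2e^{C\Lambda^2}\|a\|,
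\end{equation}
with $C$ independent of $\Lambda$ and $C_0$. For $0<s\le1$,
\begin{equation}\label{ac2}
\|r-\ii sL^{-1}P_1Tb\|\le CC_0\big(s^2+(1+t)^{-3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $s\le1$. Integrating \eqref{micro} gives $\int_0^t\|r\|\le CC_0+Cs\int_0^t\|b\|$. Since $|\kappa-\kappa_0|\le s^2$, Duhamel's formula for \eqref{beq} yields
\[
\|b(t)-U_\omega(st)a(t,\xi)\|\le CC_0s+Cs^2\int_0^t\|b\|\,d\tau,
\]
where $a(t,\xi)=b(0,\xi)+\int_0^tU_\omega(-s\tau)P_0\psi(\tau,\xi)\,d\tau$. The function $\zeta(t,\xi)=\|a(t,\xi)-a\|+C_0s$ is bounded. By dominated convergence it tends to $0$ as $(t,\xi)\to(\infty,0)$, and hence so does its average over $[0,t]$. For $s^2t\le\Lambda^2$, the error $y(t)=\|b(t)-U_\omega(st)a\|$ obeys
\[
y(t)\le C\zeta(t,\xi)+C\Lambda^2\|a\|+Cs^2\int_0^ty\,d\tau .
\]
Gronwall's inequality gives $y(t)\le C\zeta(t,\xi)+C\Lambda^2e^{C\Lambda^2}\big(\|a\|+\frac1t\int_0^t\zeta\,d\tau\big)$, which proves \eqref{ac1}.

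By (C1) and (C2), $\|wL^{-1}h\|\le C\|h\|$ on $N_0^\perp$. By \eqref{req}, the function $z=r-\ii sL^{-1}P_1Tb\in N_0^\perp$ solves
\[
\dt z=L_\xi z+s^2P_1TL^{-1}P_1Tb-\ii sL^{-1}P_1T\dt b+P_1\psi .
\]
Now $\|\phi\|\le CC_0$ by \eqref{semi}, and $\|\dt b\|\le CC_0s+\|\psi\|$ by \eqref{beq}. So the source is bounded by the right side of \eqref{ac2}, and the exponential decay of $e^{tL_\xi}$ gives \eqref{ac2}.
\end{proof}

\begin{prop}\label{lower}
For each $k\ge0$ and $j=0,4$,
\[
\liminf_{t\to\infty}t^{\frac34+\frac k2}\|s^k(\phi,\chi_j)\|_{L^2(s\le1)}\ge c_k\|a\|,\qquad
\liminf_{t\to\infty}t^{\frac54+\frac k2}\|s^kP_1\phi\|_{L^2(s\le1)}\ge c_k\|a\| .
\]
If $|m_*|+|p_*|\ge\vartheta\|a\|$, the first bound holds for $j=1,2,3$, with a constant depending also on $\vartheta$. If $m_*=0$ and $p_*=0$, then for every $\Lambda>0$,
\begin{equation}\label{degen}
\lim_{t\to\infty}\ \sup_{0<s\le\Lambda/\sqrt t}|(\phi(t,\xi),v\chi_0)|=0 .
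\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal N_j(a)$ be the root mean square of $(U_\omega(\tau)a,\chi_j)$ over one period in $\tau$ and over $\omega\in\mathbb S^2$. This is a seminorm on $N_0$, whose kernel can be read from \eqref{euler}. If $n\equiv0$ or $q\equiv0$, then $m\cdot\omega\equiv0$ and so $p\equiv0$; hence $a=0$. If $m_j\equiv0$, then $p\equiv0$ and so $m\cdot\omega\equiv0$; hence $m_*=0$ and $p_*=0$. As $N_0$ has finite dimension,
\[
\mathcal N_j(a)\ge c\|a\|\quad(j=0,4),\qquad\mathcal N_j(a)\ge c(|m_*|+|p_*|)\quad(j=1,2,3).
\]

Consider the shell $\Omega_t=\{\varepsilon\le s\sqrt t\le2\varepsilon\}$, of volume $C\varepsilon^3t^{-3/2}$. On it $st$ sweeps an interval of length $\varepsilon\sqrt t$. By the Riemann-Lebesgue lemma, the root mean square of $(U_\omega(st)a,\chi_j)$ over $\Omega_t$ tends to $\mathcal N_j(a)$. So for $\varepsilon\le1$, \eqref{ac1} gives
\[
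\liminf_{t\to\infty}\Big(\frac1{|\Omega_t|}\int_{\Omega_t}|(\phi,\chi_j)|^2d\xi\Big)^{1/2}\ge\mathcal N_j(a)-C\varepsilon^2\|a\| .
\]
Fix $\varepsilon$ small, depending on $\vartheta$ if $j=1,2,3$. Since $s\ge\varepsilon t^{-1/2}$ on $\Omega_t$, the bounds for $(\phi,\chi_j)$ follow.

The vectors $P_1Tb$ lie in a fixed finite-dimensional space, on which $L^{-1}$ is injective. So \eqref{ac2} and \eqref{mom} give $\|r\|\ge cs|(\phi,\chi_4)|-CC_0/t$ on $\Omega_t$. The bound for $P_1\phi$ thus follows from the case $j=4$.

Finally let $m_*=0$ and $p_*=0$, so that $a$ is radial and stationary for \eqref{euler}. Then $u_0=a+\ii sL^{-1}P_1Ta$ satisfies $\|Au_0\|\le Cs^2\|a\|$. Hence $u=e^{tA}u_0$ satisfies $\|\dt u\|\le Cs^2\|a\|$ for all $t$. The continuity equation $\dt(u,\chi_0)=-\ii s\,\omega\cdot(u,v\chi_0)$ gives $|\omega\cdot(u,v\chi_0)|\le Cs\|a\|$. The other components of $(u,v\chi_0)$ vanish, since $u$ is invariant under rotations about $\omega$. The difference $\phi-u$ satisfies (H), and its vector \eqref{agen} is zero. Applying \eqref{ac1} to it proves \eqref{degen}.
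\end{proof}

\section{The nonlinear problem for bVPB system}\label{s4}
\subsection{Energy estimates}
We begin with standard bounds for the collision terms, compare \cite{Guo1,Guo2}.

\begin{lem}\label{coll}
For $\ell\ge0$, the operators $K$ and $K_1$ are bounded for the norm $\|w^\ell\cdot\|$. Moreover, for $\cL=L,L_1$,
\begin{align}
\|w^\ell(\partial_v^\beta\cL-\cL\partial_v^\beta)h\|&\le C\sum_{\beta'<\beta}\|w^\ell\partial_v^{\beta'}h\|,\label{comm}\\
\|w^{\ell-\frac12}\partial_v^\beta\Gamma(f,h)\|&\le C\sum_{\beta_1+\beta_2\le\beta}\Big(\|w^{\ell+\frac12}\partial_v^{\beta_1}f\|\|w^\ell\partial_v^{\beta_2}h\|+\|w^\ell\partial_v^{\beta_1}f\|\|w^{\ell+\frac12}\partial_v^{\beta_2}h\|\Big).\label{gam}
\end{align}
\end{lem}

\begin{proof}
By (C1), $|\partial_v^\beta k(v,u)|\le C_\beta(|u|^{-1}+|u|)e^{-|u|^2/8}$. Since $w(v)\le2w(u)w(v+u)$, Young's convolution inequality and Leibniz' rule give the first claim and \eqref{comm}.

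Next, $\Gamma(f,h)=\iint\mathsf b\,\varphi(v_*)\,(f(v')h(v_*')-f(v)h(v_*))\,d\omega\,dv_*$, with $\mathsf b=|(v-v_*)\cdot\omega|$ and $\varphi=\sqrt M$. After the substitution $v_*=v+u$, derivatives in $v$ fall only on $\varphi$, $f$ and $h$. So it suffices to treat $\beta=0$ with any Schwartz function $\varphi$. We have $\iint\mathsf b\,\varphi^2\,d\omega\,dv_*\le Cw(v)$ and $w(v)\le w(v')w(v_*')$. The Cauchy-Schwarz inequality and the measure-preserving change $(v,v_*)\mapsto(v',v_*')$ then give
\[
\|w^{\ell-\frac12}\Gamma(f,h)\|^2\le C\iiint\mathsf b\,|w^\ell f|^2(v)\,|w^\ell h|^2(v_*)\,d\omega\,dv_*\,dv .
\]
Now use $\mathsf b\le w(v)+w(v_*)$.
\end{proof}

For pairs $h=(h_1,h_2)$, define the low-frequency fluid part $\Pi h$ by
\[
\widehat{\Pi h}=(1_{\{|\xi|\le1\}}P_0\hat h_1,\,0).
\]
Every Sobolev norm of $\Pi h$ with a polynomial weight in $v$ is at most $C\|h_1\|_{L^2}$. Using the form of Lemma~\ref{lyap} for $\hat E$ in the first component and for $\hat B$ in the second, let
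\[
\la h,h'\ra_{X_0}=\re\int\big([\hat h_1,\hat h_1']_\xi+[\hat h_2,\hat h_2']_\xi\big)\frac{d\xi}{(2\pi)^3},\qquad
\|h\|_{Y_0}^2=\|w^{1/2}h\|_{L^2}^2+\|\Dx\Phi_h\|_{L^2}^2 .
\]
Then $\|h\|_{X_0}$ is equivalent to $\|h\|_{L^2}+\|\Dx\Phi_h\|_{L^2}$. Let $I_j$ be the set of $(\ell,\alpha,\beta)$ with $\ell\in\{0,1\}$, $|\alpha|+|\beta|\le N$ and $\ell+|\beta|=j$. From now on $X$ carries the equivalent norm given by
\[
\la h,h'\ra_X=\sum_{|\alpha|\le N}\la\partial_x^\alpha h,\partial_x^\alpha h'\ra_{X_0}+\sum_{j=1}^{N+1}\eta^j\sum_{I_j}(\dab h,w^{2\ell}\dab h')_{L^2},
\]
where $\eta>0$ is fixed in the next lemma. We compute with smooth functions; the passage to solutions is explained in the proof of Lemma~\ref{local}.

\begin{lem}[Dissipation]\label{diss}
For small $\eta$,
\[
\la\cA h,h\ra_{X_0}\le-c\|h\|_{Y_0}^2+C\|\Pi h\|_{L^2}^2,\qquad
\la\cA h,h\ra_X\le-c\|h\|_Y^2+C\|\Pi h\|_{L^2}^2 .
\]
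\end{lem}

\begin{proof}
The first inequality is Lemma~\ref{lyap} integrated in $\xi$, since $\rho\ge\frac12$ except for the first component on $|\xi|\le1$. Put
\[
D_0=\sum_{|\alpha|\le N}\|\partial_x^\alpha h\|_{Y_0}^2,\qquad D_j=\sum_{I_j}\|w^{\ell+\frac12}\dab h\|_{L^2}^2\quad(j\ge1).
\]
The first sum in $\la\cA h,h\ra_X$ is then at most $-cD_0+C\|\Pi h\|_{L^2}^2$.

Let $(\ell,\alpha,\beta)\in I_j$ with $j\ge1$, and $u=\dab h$. Componentwise, $\dab\cA h=(\cL-v\cdot\Dx)u+\cR$. The remainder $\cR$ consists of the field term and of commutators with fewer $v$-derivatives, so $\|w^\ell\cR\|_{L^2}^2\le C\sum_{i<j}D_i$ by \eqref{comm}. The transport term is antisymmetric. If $\ell=0$, then (C2) gives
\[
(\cL u,u)\le-\tfrac\mu2\|w^{1/2}u\|^2+C\|Pu\|^2,
\]
and $\|Pu\|\le C\|\partial_x^\alpha h\|$ by integration by parts in $v$. If $\ell=1$, then (C1) and Lemma~\ref{coll} give
\[
(\cL u,w^2u)\le-c\|w^{3/2}u\|^2+C\|w^{1/2}u\|\|w^{3/2}u\|,
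\]
and $\|w^{1/2}u\|_{L^2}^2\le D_{j-1}$. So the sum over $I_j$ is at most $-cD_j+C\sum_{i<j}D_i$. Multiply by $\eta^j$, add, and take $\eta$ small.
\end{proof}

\begin{lem}\label{nonlin}
Let $\cR$ be any of $V(d,f)$, $\bG(d,f)$ and $\bG(f,d)$. Then
\begin{align}
|\la V(f,h),h\ra_X|&\le C\|f\|_X\|h\|_Y^2,&|\la\bG(f,f),h\ra_X|&\le C\|f\|_X\|f\|_Y\|h\|_Y,\label{n1}\\
|\la V(f,h),h\ra_{X_0}|&\le C\|f\|_X\|h\|_{Y_0}^2,&|\la\cR,h\ra_{X_0}|&\le C\|f\|_X\|d\|_{Y_0}\|h\|_{Y_0}.\label{n2}
\end{align}
Furthermore,
\begin{equation}\label{n3}
\|G(f)\|_{Z_2}\le C\|f\|_X^2,\qquad
\|\Dx G(f)\|_{Z_1}\le C\|f\|_X\big(\|\Dx f\|_{H^2_w}+\|\Dx\Phi_f\|_{H^2}\big).
\end{equation}
\end{lem}

\begin{proof}
We use $H^2_x\subset L^\infty_x$ and $\|\Dx\Phi_f\|_{H^{N+1}}\le C\|f\|_X$. Since $(\frac v2+\Dv)\chi_0=0$, both $V$ and $\bG$ are annihilated by $\Pd$. If $\Pd u=0$, then $J\hat u=\hat u$, and so
\[
\la u,h\ra_{X_0}=(u,h+\mathcal Sh)_{L^2},
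\]
where $\mathcal S$ is the Fourier multiplier with symbol $SJ$. The range of $S$ lies in a fixed finite-dimensional space of Schwartz functions. Therefore $\|w\mathcal Sh\|_{L^2}+\|\Dv\mathcal Sh\|_{L^2}\le C\|h\|_{X_0}$.

Let $|\alpha|+|\beta|\le N$. Apply \eqref{gam} with $\ell=1$, putting the factor with fewer derivatives in $L^\infty_x$. This gives $\|w^{1/2}\dab\bG(f,f)\|_{L^2}\le C\|f\|_X\|f\|_Y$, and hence the second bound in \eqref{n1}. Similarly,
\[
\big\|w^{1/2}\big(\dab V(f,h)+\Dx\Phi_f\cdot\Dv\dab\tilde h\big)\big\|_{L^2}\le C\|f\|_X\|h\|_Y,
\]
where the field goes in $L^\infty_x$ unless it carries $N$ derivatives. It remains to pair $\Dx\Phi_f\cdot\Dv\dab\tilde h$ with $w^{2\ell}\dab h$ and, when $\beta=0$, with $\mathcal S\partial_x^\alpha h$. The first integrand is $w^{2\ell}\Dx\Phi_f\cdot\Dv(\dab h_1\,\dab h_2)$. In both cases one integration by parts in $v$ gives the bound $C\|f\|_X\|h\|_X^2$. This proves \eqref{n1}.

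The same integration by parts, with no derivatives or weights, gives the first bound in \eqref{n2}. For the second, put $f$ in $L^\infty_x$ and use \eqref{gam} with $\ell=0$ to get $\|w^{-1/2}\cR\|_{L^2}\le C\|f\|_X\|d\|_{Y_0}$.

Finally, \eqref{gam} with $\ell=\frac12$ gives, at each $x$,
\[
\|V(f,h)\|+\|\bG(f,h)\|\le C\big(|\Dx\Phi_f|+\|wf\|\big)\big(\|wh\|+\|\Dv h\|\big).
\]
Apply this to each term of $\partial_x^\alpha G(f)$ with $|\alpha|\le2$. Put a factor with the most $x$-derivatives in $L^2_x$, and the other in $L^2_x$ or $L^\infty_x$. This proves \eqref{n3}.
\end{proof}

\begin{lem}[Local existence and stability]\label{local}
If $\|f_0\|_X$ is small, then \eqref{sys} has a solution of norm at most $C\|f_0\|_X$ in $C([0,1];X)\cap L^2(0,1;Y)$. As long as two solutions $f,f'$ are small in $X$, their difference $d=f-f'$ satisfies
\begin{equation}\label{stab}
\Dt\|d\|_{X_0}^2+c\|d\|_{Y_0}^2\le C\|\Pi d\|_{L^2}^2 .
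\end{equation}
In particular the solution is unique.
\end{lem}

\begin{proof}
We have $\dt d=\cA d+V(f,d)+V(d,f')+\bG(d,f)+\bG(f',d)$. So \eqref{stab} follows from Lemma~\ref{diss} and \eqref{n2}.

For existence let $f^0=0$ and solve
\[
\dt f^{i+1}=\cA f^{i+1}+V(f^i,f^{i+1})+\bG(f^i,f^i),\qquad f^{i+1}(0)=f_0 .
\]
For $f_1^{i+1}\pm f_2^{i+1}$ these are linear transport equations along the Lipschitz, divergence-free fields $(v,\pm\Dx\Phi_{f^i})$, with damping $\nu\mp\frac v2\cdot\Dx\Phi_{f^i}\ge\frac\nu2$. They are coupled by $K$, $K_1$ and the new field, which evolves by
\begin{equation}\label{ampere}
\dt\Dx\Phi_f=-\Dx\Delta_x^{-1}\operatorname{div}_x(f_2,v\chi_0).
\end{equation}
All these couplings are bounded operators, so the method of characteristics and Duhamel's formula solve the linear problem. With $d^i=f^{i+1}-f^i$, Lemmas~\ref{diss} and~\ref{nonlin} give inductively
\begin{align*}
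\Dt\|f^{i+1}\|_X^2+c\|f^{i+1}\|_Y^2&\le C\|f^{i+1}\|_X^2+C\|f^i\|_X^2\|f^i\|_Y^2,\\
\Dt\|d^i\|_{X_0}^2+c\|d^i\|_{Y_0}^2&\le C\|d^i\|_{X_0}^2+C\|f_0\|_X^2\|d^{i-1}\|_{Y_0}^2 .
\end{align*}
Thus on $[0,1]$ the iterates are bounded by $C\|f_0\|_X$ in $L^\infty X\cap L^2Y$. They converge geometrically in $L^\infty X_0\cap L^2Y_0$ to a solution.

For the iterates and for the limit, each $u=w\dab(f_1\pm f_2)$ solves a transport equation along such a field, with $w^{1/2}u\in L^2_{t,x,v}$ and a right side in $w^{1/2}L^2_{t,x,v}$. A cutoff in $v$ and Friedrichs' mollifier lemma therefore give continuity in time and justify the energy computations.
\end{proof}

The following inequality yields both global existence and the high-order decay.

\begin{lem}\label{energy}
As long as a solution $f$ is small in $X$, the function $g=f-\Pi f$ satisfies
\begin{equation}\label{en}
\Dt\|g\|_X^2+c\|g\|_Y^2\le C\|\Dx f_1\|_{L^2}^2+C\|f\|_X^4 .
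\end{equation}
\end{lem}

\begin{proof}
We have $\dt g=\cA g+V(f,g)+\bG(f,f)+\cR$, where
\[
\cR=(\cA\Pi-\Pi\cA)f+V(f,\Pi f)-\Pi G(f).
\]
The commutator acts only on $f_1$, with symbol $\ii s1_{\{s\le1\}}(P_0T-TP_0)$. Each term of $\cR$ is a polynomial of bounded degree in $v$ times $\sqrt M$, and carries no charge. Hence $\|\cR\|_X\le C\|\Dx f_1\|_{L^2}+C\|f\|_X^2$. Since $\Pi g=0$ and $\|f\|_Y\le\|g\|_Y+C\|f\|_X$, Lemma~\ref{diss} and \eqref{n1} give
\[
\frac12\Dt\|g\|_X^2+c\|g\|_Y^2\le C\|f\|_X\|g\|_Y^2+C\big(\|\Dx f_1\|_{L^2}+\|f\|_X^2\big)\|g\|_Y .
\]
Smallness of $\|f\|_X$ and Young's inequality give \eqref{en}.
\end{proof}

\subsection{Convergence rates}
\begin{proof}[Proof of Theorem~\ref{Tup}]
Splitting at $|\xi|=1$ shows $\|\Dx\Phi_{f_0}\|_{L^2}\le C\|f_{2,0}\|_{Z_0}$, so $\|f_0\|_X\le C\delta_0$. For the local solution write $G(f)=G=(G_1,G_2)$ and
\[
Q(t)=\sup_{0\le\tau\le t}(1+\tau)^{3/4}\|f(\tau)\|_X .
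\]
By \eqref{n3}, $\|G(\tau)\|_{Z_2}\le CQ(t)^2(1+\tau)^{-3/2}$ for $\tau\le t$. Insert this and \eqref{heat} in
\[
f_1(t)=e^{tE}f_{1,0}+\int_0^te^{(t-\tau)E}G_1(\tau)\,d\tau .
\]
Since $\int_0^t(1+t-\tau)^{-\gamma}(1+\tau)^{-3/2}d\tau\le C(1+t)^{-\gamma}$ for $0\le\gamma\le\frac32$, we get
\begin{equation}\label{b1}
\|\Dx^kf_1(t)\|_{L^2}\le C(\delta_0+Q(t)^2)(1+t)^{-\frac34-\frac k2},\qquad k=0,1 .
\end{equation}
While $Q$ is small, \eqref{en} and $\|g\|_X\le C\|g\|_Y$ then give
\begin{equation}\label{b2}
\|g(t)\|_X\le C(\delta_0+Q(t)^2)(1+t)^{-\frac54}.
\end{equation}
As $\|f\|_X\le\|g\|_X+C\|f_1\|_{L^2}$, it follows that $Q\le C(\delta_0+Q^2)$. By continuity $Q\le C\delta_0$, and Lemma~\ref{local} extends the solution to all times. Now \eqref{b1} is \eqref{u1}. Since $P_1f_1=P_1g_1$ and $f_2=g_2$, estimate \eqref{u4} follows from \eqref{b2} and
\[
\|\Dx f\|_{H^{N-1}_w}+\|\Dx\Phi_f\|_{H^2}\le C\|g\|_X+C\|\Dx f_1\|_{L^2}\le C\delta_0(1+t)^{-\frac54}.
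\]

The last bound and \eqref{n3} give $\|\Dx G\|_{Z_1}\le C\delta_0^2(1+t)^{-2}$. Returning to Duhamel's formula, we find
\begin{align}
\|\Dx^2f_1(t)\|_{L^2}&\le C\delta_0(1+t)^{-\frac74}+C\int_0^{t/2}(1+t-\tau)^{-\frac74}\|G\|_{Z_2}\,d\tau\notag\\
&\quad+C\int_{t/2}^t(1+t-\tau)^{-\frac54}\|\Dx G\|_{Z_1}\,d\tau\le C\delta_0(1+t)^{-\frac74}.\label{b3}
\end{align}
Multiplying \eqref{micro} by $s^k$ and taking the norm in $L^2_\xi$ yields
\[
\|\Dx^kP_1f_1(t)\|_{L^2}\le C\delta_0e^{-\mu t}+C\int_0^te^{-\mu(t-\tau)}\big(\|\Dx^{k+1}f_1\|_{L^2}+\|\Dx^kG\|_{L^2}\big)d\tau,
\]
which proves \eqref{u2}.

Finally, $f'=(f_1,-f_2)$ is also a solution, obtained by exchanging the two species. The difference $d=(0,2f_2)$ has $\Pi d=0$. So \eqref{stab} gives \eqref{u3} for $k=0$. The case $k=1$ follows from $\|\Dx f_2\|_{L^2}^2\le\|f_2\|_{L^2}\|\Dx^2f_2\|_{L^2}$ and $\|\Dx^2\Phi_f\|_{L^2}\le\|f_2\|_{L^2}$.
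\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlow}]
Since $\|G\|_{L^{2,1}}\le C\delta_0^2(1+t)^{-3/2}$, the functions $\phi=\hat f_1$ and $\psi=\hat G_1$ satisfy (H). Let $m_2=(f_2,v\chi_0)$. The collision invariants give $P_0\Gamma(f_1,f_1)=0$, so
\[
P_0G_1=\big(0,\ \Delta_x\Phi_f\,\Dx\Phi_f,\ \sqrt{2/3}\,m_2\cdot\Dx\Phi_f\big).
\]
The second entry has zero integral in $x$. By \eqref{ampere}, $\int m_2\cdot\Dx\Phi_f\,dx=-\frac12\Dt\|\Dx\Phi_f\|_{L^2}^2$. In view of \eqref{u3}, the vector \eqref{agen} is therefore the vector \eqref{adef}. Proposition~\ref{lower} now gives all the lower bounds for $f_1$.

If $m_*=0$ and $p_*=0$, split the frequencies at $s=\Lambda/\sqrt t$. By \eqref{degen}, for $j=1,2,3$,
\[
\|\Dx^k(f_1,\chi_j)\|_{L^2}\le o(t^{-\frac34-\frac k2})+\Lambda^{-1}\sqrt t\,\|\Dx^{k+1}f_1\|_{L^2}.
\]
By \eqref{u1} and \eqref{b3}, the last term is at most $C\delta_0\Lambda^{-1}t^{-\frac34-\frac k2}$, and $\Lambda$ is arbitrary. The statements for $f_\pm$ follow from \eqref{u3}. The upper bound for $\|f_1\|_{H^N_w}$ is $Q\le C\delta_0$.
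\end{proof}

\section{The nonlinear problem for mVPB system}\label{s5}
\subsection{Energy estimates}
Now $f$ is a single function. We take $X=H^N_w$, $Y=H^N_{w^{3/2}}$, $\|h\|_{Y_0}=\|w^{1/2}h\|_{L^2}$ and $\widehat{\Pi h}=1_{\{|\xi|\le1\}}P_0\hat h$. The inner products of $X_0=L^2$ and $X$ are built as before, from the form of Lemma~\ref{lyap} for $\hat B_m$. We put $V(f,h)=\Dx\Phi_f\cdot(\frac v2-\Dv)h$ and $\bG=\Gamma$. Two things are new: $\Phi_f$ depends nonlinearly on $f$, and $G(f)$ contains the extra term $W(f)=v\chi_0\cdot\Dx\Psi$.

\begin{lem}\label{pot}
For $f$ small in $X$, equation \eqref{mphi} has a unique small solution $\Phi_f\in H^{N+2}$. For small $f$ and $f'$,
\begin{gather}
\|\Phi_f\|_{H^{N+2}}\le C\|f\|_X,\qquad\|\Phi_f-\Phi_{f'}\|_{H^2}\le C\|f-f'\|_{L^2},\qquad\|\Dx\Phi_f\|_{H^2}\le C\|\Dx f\|_{L^2},\label{p1}\\
\|\Psi\|_{H^{N+2}}+\|W(f)\|_X+\|W(f)\|_{Z_2}\le C\|f\|_X^2,\qquad\|\Dx W(f)\|_{Z_1}\le C\|f\|_X\|\Dx f\|_{L^2},\label{p2}\\
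\|W(f)-W(f')\|_{L^2}\le C(\|f\|_X+\|f'\|_X)\|f-f'\|_{L^2}.\label{p3}
\end{gather}
\end{lem}

\begin{proof}
The function $e^{-\Phi}+\Phi-1$ vanishes to second order at $0$. The contraction principle in the algebra $H^{N+2}$ gives $\Phi_f$, the first bound in \eqref{p1}, and the bound for $\Psi$. Subtracting two copies of \eqref{mphi} gives
\[
\|\Psi-\Psi'\|_{H^2}\le C(\|f\|_X+\|f'\|_X)\|\Phi_f-\Phi_{f'}\|_{L^2}.
\]
This implies the second bound in \eqref{p1}, and then \eqref{p3}. The third bound in \eqref{p1} follows by taking for $f'$ a translate of $f$. The operator $\Dx(I-\Delta_x)^{-1}$ maps $L^2$ to $H^1$, and it is bounded on $L^1$ because its kernel is integrable. Applying it to $e^{-\Phi}+\Phi-1$ and to its gradient $(1-e^{-\Phi})\Dx\Phi$ completes the proof of \eqref{p2}.
\end{proof}

We can now carry over Lemmas~\ref{diss}--\ref{energy}.
\begin{itemize}
\item In Lemma~\ref{diss}, the linear field term is again controlled by $D_0$, and $\rho\ge\frac12$ for $|\xi|\ge1$. The proof is unchanged.
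\item Lemmas~\ref{nonlin} and~\ref{local} use the field only through the first two bounds in \eqref{p1}. In the equation for a difference, $\Phi_d$ is replaced by $\Phi_f-\Phi_{f'}$. The linear field term is now a bounded operator, so \eqref{ampere} is not needed. The term $W$ satisfies \eqref{n3} by \eqref{p2}. It enters the iteration as the source $W(f^i)$, and \eqref{p3} controls its differences.
\item In Lemma~\ref{energy}, the commutator has the same symbol, because $T\Pd$ commutes with $P_0$. The term $W(f)$ joins $\cR$, whose bound is unchanged by \eqref{p2}.
\end{itemize}

\subsection{Convergence rates}
\begin{proof}[Proof of Theorem~\ref{Tm}]
The proof of Theorem~\ref{Tup}, without its last paragraph, applies with $f$ and $B_m$ in place of $f_1$ and $E$. The third bound in \eqref{p1} supplies the decay of $\|\Dx\Phi_f\|_{H^2}$ used there. This gives global existence, \eqref{u1}, \eqref{u2}, \eqref{u4} and \eqref{b3}, together with
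\[
\|G\|_{Z_2}+\|\Psi\|_{H^{N+2}}\le C\delta_0^2(1+t)^{-3/2}.
\]
Define $a$ by \eqref{agen} with $\phi=\hat f$ and $\psi=\hat G$. Then $\|a-P_0\hat f_0(0)\|\le C\delta_0^2$, and $n_*=(\hat f_0(0),\chi_0)$ because $\Pd G=0$. Proposition~\ref{lower} with $\kappa_0=1$ gives the lower bounds, and the degenerate case follows as in the proof of Theorem~\ref{Tlow}.

Finally, $\hat\Phi=-(1+s^2)^{-1}(\hat f,\chi_0)+\hat\Psi$. The term $\Psi$ is $O(t^{-3/2})$ in $H^2$, and the multiplier $(1+s^2)^{-1}$ is at least $\frac12$ on $s\le1$. So \eqref{mpot} follows from \eqref{u1} and from Proposition~\ref{lower} with $j=0$.
\end{proof}

\end{document}
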